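\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,cite}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\idle}{{\perp}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof}.\ }

\begin{document}

\title{\bf Optimal trade-off between Tsallis relative $\alpha$ entropy of coherence and query complexity in quantum search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\\
In Grover's algorithm, coherence and success probability are complementary. We determine how much coherence is needed by an arbitrary search algorithm, with mixed states, ancillas and intermediate measurements allowed. For every $\alpha\in(0,2]$ and every bound on the Tsallis relative $\alpha$ entropy of coherence at the oracle calls, we find the optimal number of queries up to a constant factor. For the relative entropy of coherence we also find the leading constant. With $t$ targets among $N$ items, $M=N/t\to\infty$, and coherence at most $c\ln M$, near-certain success takes $\frac12[\sqrt{(1-c)/c}+\arcsin\sqrt c\,]\sqrt M$ queries asymptotically. Moreover, we show that the known complementarity relation gives the least relative entropy of coherence that any asymptotically optimal algorithm can have at almost every step. The least total coherence of a search is of order $\sqrt M$ for every $\alpha$, and it is attained by deliberately adding noise.

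\section{Introduction}

The resource theory of coherence \cite{BCP} assigns a quantitative value to superposition in a reference basis. A useful family of quantifiers comes from the Tsallis relative $\alpha$ entropy. It was introduced by Rastegin \cite{R16}, and Zhao and Yu \cite{ZY} modified it into a family of coherence measures $C_\alpha$, $0<\alpha\le2$. Up to constant factors, this family contains the relative entropy of coherence \cite{BCP} and the skew information of coherence \cite{Yu}.

Unstructured search is a natural test of whether such measures account for a quantum speedup. Grover's search algorithm (GSA) \cite{Grover} finds one of $t$ targets among $N$ items with about $\frac\pi4\sqrt{N/t}$ queries. Both the order \cite{BBBV} and the constant \cite{Zalka} are optimal.

The coherence of the states in GSA has been studied in detail. It is depleted as the success probability grows \cite{Shi,AP}, and the two quantities satisfy trade-off and complementarity relations \cite{R18,PSZ}. Ye, Wu and Fei \cite{YWF} obtained such relations for the whole Tsallis family. Let $P_k$ be the success probability after $k$ iterations and $\mathcal N(C_\alpha)$ the coherence divided by its maximum. For $t\ll N$ their relations read
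\begin{equation}\label{old}
\mathcal N(C_\alpha)+P_k^{1/\alpha}t^{1-1/\alpha}\simeq1\quad(0<\alpha<1),\qquad
\mathcal N(C_\alpha)^\alpha+P_k\simeq1\quad(1\le\alpha\le2).
\end{equation}
These relations describe one algorithm. They do not say whether another algorithm can be equally fast with less coherence, or how many queries are needed when coherence is scarce.

In this paper we answer both questions, with lower bounds for all algorithms and with algorithms that match them. Section 2 introduces the measures and the model. Section 3 bounds the effect of one query in terms of coherence. Section 4 gives the optimal trade-off for all $\alpha$ and all coherence budgets (Theorem 1). Section 5 gives the exact asymptotic trade-off for the relative entropy of coherence (Theorem 2) and a converse to (\ref{old}) for that measure (Theorem 3). Section 6 compares the results with earlier work, and Section 7 concludes.

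\section{Tsallis relative $\alpha$ entropy of coherence and search with a coherence budget}

\subsection{Tsallis relative $\alpha$ entropy of coherence}

All spaces are finite dimensional, with a reference basis $\{|j\rangle\}$. We write $X\lesssim Y$ if $X\le AY$ for a constant $A$ depending only on $\alpha$ and on the required success probability, and $X\asymp Y$ if also $Y\lesssim X$. The operator norm and the Hilbert--Schmidt norm are $\|\cdot\|$ and $\|\cdot\|_2$.

Let $D_\alpha(\rho\|\delta)=(\Tr\rho^\alpha\delta^{1-\alpha}-1)/(\alpha-1)$. The quantifiers of \cite{R16} and \cite{ZY} are
\[
\tilde C_\alpha(\rho)=\min_{\delta\ \mathrm{diagonal}}D_\alpha(\rho\|\delta),\qquad
C_\alpha(\rho)=\frac1{\alpha-1}\Big[\sum_j\langle j|\rho^\alpha|j\rangle^{1/\alpha}-1\Big].
\]
The minimum is over states, and it equals the infimum over diagonal states of full rank. For $\alpha=1$ we take limits, so that $\tilde C_1=C_1$ is the relative entropy of coherence with natural logarithms. One has $1+(\alpha-1)\tilde C_\alpha=[1+(\alpha-1)C_\alpha]^\alpha$ \cite{R16}, and $C_\alpha\le1/(1-\alpha)$ for $\alpha<1$. Hence
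\begin{equation}\label{compare}
\alpha C_\alpha\le\tilde C_\alpha\lesssim\Psi(C_\alpha)^2,\qquad
\Psi(s)=\begin{cases}s^{1/2},&s\le1,\\ s^{\alpha/2},&s\ge1.\end{cases}
\end{equation}
The measure $C_\alpha$ is convex \cite{BCP,ZY}. By its formula, it is invariant under diagonal unitaries, and it averages over classical records:
\begin{equation}\label{flag}
C_\alpha\Big(\sum_rp_r\,\rho_r\otimes|r\rangle\langle r|\Big)=\sum_rp_r\,C_\alpha(\rho_r).
\end{equation}

Let $\rho=\sum_i\lambda_i|e_i\rangle\langle e_i|$ with $\{|e_i\rangle\}$ an orthonormal basis, and let $\delta=\sum_jq_j|j\rangle\langle j|$ have full rank. As in \cite{NS}, we can write
\begin{equation}\label{NS}
D_\alpha(\rho\|\delta)=\sum_{i,j}|\langle j|e_i\rangle|^2\,q_j\,f(\lambda_i/q_j),\qquad
f(r)=\frac{r^\alpha-1-\alpha(r-1)}{\alpha-1}\ge0,
\end{equation}
with $f(r)=r\ln r-r+1$ for $\alpha=1$. For $K\ge0$ define
\begin{equation}\label{g}
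g(K)=\begin{cases}1,&0<\alpha<1,\\ \ln(2+K),&\alpha=1,\\ (1+K)^{\alpha-1},&1<\alpha\le2.\end{cases}
\end{equation}
Then $f\le1$ on $[0,1]$, $(\sqrt r-1)^2\lesssim f(r)$ for all $r\ge0$, and $f(K)\asymp Kg(K)$ for $K\ge2$. Since $f(1)=f'(1)=0$ and $f''(r)=\alpha r^{\alpha-2}$ is nonincreasing, $f(r)/(r-1)^2$ is nonincreasing. By convexity, $f(r)/r$ increases for $r\ge1$. Therefore, for $K\ge2$,
\begin{equation}\label{split}
(r-1)^2\lesssim\frac{Kf(r)}{g(K)}\quad(r\le K),\qquad\qquad r\lesssim\frac{f(r)}{g(K)}\quad(r>K).
\end{equation}

\subsection{Search with a coherence budget}

The target set $S\subset\{0,\dots,N-1\}$ has known size $t$, and $M=N/t$. The query register has basis $|0\rangle,\dots,|N-1\rangle,|\idle\rangle$, and it is accompanied by a workspace of any size. The oracle is
\[
O_S=\Big(I-2\sum_{i\in S}|i\rangle\langle i|\Big)\otimes I .
\]
This is the phase oracle of GSA, with an idle level $|\idle\rangle$ that allows controlled queries.

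A $T$-query algorithm consists of an initial state $\rho_0$, channels $\Lambda_1,\dots,\Lambda_T$ and a final measurement, all independent of $S$. Its states are $\rho_0^S=\rho_0$ and $\rho^S_{k+1}=\Lambda_{k+1}(O_S\rho_k^SO_S)$. It has \emph{budget} $C$ if
\[
C_\alpha(\rho_k^S)\le C\qquad\text{for all $S$ and all }0\le k<T.
\]
Thus coherence is charged when the oracle is called, and the channels are unrestricted. Let $Q_\alpha(C,P)$ be the least $T$ for which an algorithm with budget $C$ outputs an element of $S$ with probability at least $P$, for every $S$.

For the lower bounds we fix $m=\lfloor M\rfloor$ disjoint target sets $S_1,\dots,S_m$. We write $\rho_k^x=\rho_k^{S_x}$ and $O_x=O_{S_x}=I-2\Pi_x$, so the $\Pi_x$ are mutually orthogonal diagonal projectors. The average over $x\in\{1,\dots,m\}$ is denoted by $\E_x$. A successful algorithm provides operators
\begin{equation}\label{povm}
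E_x\ge0,\qquad\sum_xE_x\le I,\qquad\Tr E_x\rho_T^x\ge P.
\end{equation}

\section{Coherence and the effect of one query}

As in the adversary method \cite{Amb}, we follow how the states for different targets become distinguishable. The usual first step is to purify the algorithm, but this can greatly increase its coherence. We therefore work directly with mixed states.

For $\gamma>1$ let $\mathcal H_\gamma=\{H:\gamma^{-1}I\le H\le\gamma I\}$. For positive semidefinite $\rho,\sigma$ define the \emph{truncated fidelity}
\begin{equation}\label{F}
F_\gamma(\rho,\sigma)=\min_{H\in\mathcal H_\gamma}\big(\Tr H\rho+\Tr H^{-1}\sigma\big).
\end{equation}
Without the restriction on $H>0$, this is Alberti's expression \cite{Alberti} for $2\|\sqrt\rho\sqrt\sigma\|_1$. The function $F_\gamma$ is symmetric, and $F_\gamma(\rho,\rho)=2$ for a state $\rho$.

Let $O=I-2\Pi$ with $\Pi$ a projector, and put $a(\rho)=\|\sqrt\rho-O\sqrt\rho\,O\|_2$. If $Z$ is Hermitian and $OZO=-Z$, then $Z=Z\Pi+\Pi Z$, $\Pi Z\Pi=0$, and
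\begin{equation}\label{odd}
|\Tr Z\rho|\le\|Z\sqrt\rho\|_2\,a(\rho).
\end{equation}
Indeed, with $A=\sqrt\rho$ and $A'=OAO$ we have $2\Tr Z\rho=\Tr Z[(A-A')A+A'(A-A')]$ and $\|ZA'\|_2=\|ZA\|_2$, so (\ref{odd}) follows from the Cauchy--Schwarz inequality.

\head{Lemma 1} Let $H$ attain the minimum in (\ref{F}).\\
(a) $F_\gamma(\Lambda(\rho),\Lambda(\sigma))\ge F_\gamma(\rho,\sigma)$ for every channel $\Lambda$.\\
(b) $H\rho H\le\sigma+X$ for some $X\ge0$ with $\Tr X\le\gamma^{-2}\Tr\rho$.\\
(c) The operator $Z=OHO-H$ satisfies $OZO=-Z$, $\|Z\|\le\gamma$, and
\[
F_\gamma(\rho,O\sigma O)-F_\gamma(\rho,\sigma)\le\Tr Z\rho,\qquad
\|Z\sqrt\rho\|_2\le\gamma\,[a(\rho)+a(\sigma)].
\]

\pf (a) The adjoint $\Lambda^\dagger$ is positive and unital. It therefore preserves the bounds defining $\mathcal H_\gamma$, and $\Lambda^\dagger(W)^{-1}\le\Lambda^\dagger(W^{-1})$ for $W>0$ by Choi's inequality \cite{Choi}. Use $\Lambda^\dagger(W)$ in (\ref{F}), with $W$ optimal for the output pair.

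(b) Let $\varphi$ be the function minimized in (\ref{F}). Its gradient at $H$ is $L=\rho-H^{-1}\sigma H^{-1}$, so $\Tr L(W-H)\ge0$ for all $W\in\mathcal H_\gamma$. Let $L_\pm$ be the positive and negative parts of $L$. Taking $W=\gamma^{-1}$ on the support of $L_+$ and $W=\gamma$ on its complement gives
\[
\Tr L_+(H-\gamma^{-1}I)+\Tr L_-(\gamma I-H)\le0.
\]
Both terms are nonnegative, so $HL_+=\gamma^{-1}L_+$. Hence $H\rho H-\sigma=HLH\le\gamma^{-2}L_+$. Finally, $\Tr L_+\le\Tr\rho$ because $L\le\rho$.

(c) The first two properties are immediate, and the first inequality follows by using $OHO$ for the pair $(\rho,O\sigma O)$. For the second, let $W\in\mathcal H_\gamma$ and $Y=W^{-1}-H^{-1}$. Expanding $YWY$ gives
\[
\varphi(W)-\varphi(H)=\Tr L(W-H)+\Tr\,\sigma YWY\ge\gamma^{-1}\|Y\sqrt\sigma\|_2^2 .
\]
Exchanging $(\rho,H,W)$ with $(\sigma,H^{-1},W^{-1})$ shows that the left side is also at least $\gamma^{-1}\|(W-H)\sqrt\rho\|_2^2$. Take $W=OHO$, so that $OYO=-Y$, and let $z=\max\{\|Z\sqrt\rho\|_2,\|Y\sqrt\sigma\|_2\}$. By (\ref{odd}),
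\[
z^2/\gamma\le\varphi(W)-\varphi(H)=\Tr Z\rho+\Tr Y\sigma\le z\,[a(\rho)+a(\sigma)].\qquad\Box
\]

Write $a_y(\rho)$ for $a(\rho)$ when $O=O_y$. The next lemma brings in the coherence.

\head{Lemma 2} Let $\rho$ be a state and $\alpha\in(0,2]$.\\
(a) $\sum_ya_y(\rho)^2\lesssim\tilde C_\alpha(\rho)$.\\
(b) Let $Z_y$ be Hermitian with $O_yZ_yO_y=-Z_y$ and $\|Z_y\|\le2$. Then for every $K\ge0$,
\begin{equation}\label{key}
\sum_y|\Tr Z_y\rho|\lesssim\sqrt{\frac{\tilde C_\alpha(\rho)}{g(K)}}\;\bigg[\Big(\sum_y\|Z_y\sqrt\rho\|_2^2\Big)^{1/2}+\sqrt K\bigg].
\end{equation}

\pf It suffices to prove both bounds with $D=D_\alpha(\rho\|\delta)$ in place of $\tilde C_\alpha(\rho)$, for every diagonal state $\delta$ of full rank. We use the notation of (\ref{NS}).

(a) Let $V=\sqrt\rho-\sqrt\delta$. Since $\delta$ commutes with $O_y$, we have $a_y(\rho)^2=\|V-O_yVO_y\|_2^2\le8\|\Pi_yV\|_2^2$. The sum over $y$ is at most
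\[
8\|V\|_2^2=8\sum_{i,j}|\langle j|e_i\rangle|^2(\sqrt{\lambda_i}-\sqrt{q_j})^2\lesssim D.
\]

(b) For $K<2$, the claim follows from (\ref{odd}), part (a) and the Cauchy--Schwarz inequality. Let $K\ge2$, and write $j\in y$ if $\Pi_y|j\rangle=|j\rangle$. Since $\Tr\,\delta Z_y\Pi_y=0$,
\[
\Tr Z_y\rho=2\,\mathrm{Re}\,\Tr(\rho-\delta)Z_y\Pi_y
=2\,\mathrm{Re}\sum_i\sum_{j\in y}(\lambda_i-q_j)\langle j|e_i\rangle\langle e_i|Z_y|j\rangle .
\]
Take absolute values, sum over $y$, and split the terms into two groups. Each $j$ belongs to at most one $y$. By the Cauchy--Schwarz inequality, (\ref{NS}) and (\ref{split}), the terms with $\lambda_i>Kq_j$ contribute at most
\[
2\Big(\sum_{\lambda_i>Kq_j}\lambda_i|\langle j|e_i\rangle|^2\Big)^{1/2}\Big(\sum_y\|Z_y\sqrt\rho\|_2^2\Big)^{1/2}
\lesssim\sqrt{\frac D{g(K)}}\Big(\sum_y\|Z_y\sqrt\rho\|_2^2\Big)^{1/2}.
\]
The other terms contribute at most
\[
2\Big(\sum_{\lambda_i\le Kq_j}\frac{(\lambda_i-q_j)^2}{q_j}|\langle j|e_i\rangle|^2\Big)^{1/2}\Big(\sum_y\sum_{j\in y}q_j\langle j|Z_y^2|j\rangle\Big)^{1/2}
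\lesssim\sqrt{\frac{KD}{g(K)}}.\qquad\Box
\]

\section{Trade-off between coherence and the number of queries}

We now determine $Q_\alpha$ for the whole Tsallis family.

\head{Theorem 1} Let $\alpha\in(0,2]$, $P\in(0,1)$ and $M\ge8/P$, and let $g$ be given by (\ref{g}). For every $C>0$,
\begin{equation}\label{main}
Q_\alpha(C,P)\asymp
\begin{cases}
\sqrt{M\,g(CM)}\,/\,C,&C\le1,\\[1mm]
\sqrt{M\max\{1,\ g(M)/C^\alpha\}},&C\ge1.
\end{cases}
\end{equation}
The lower bound holds even if one only assumes $\frac1T\sum_{k<T}C_\alpha(\rho_k^S)\le C$ for every $S$.

\pf \emph{Lower bound.} Let $\Gamma_k=\E_x\E_yF_2(\rho_k^x,\rho_k^y)$, so that $\Gamma_0=2$. For $x\ne y$, apply the measurement $\{E_x,E_y,I-E_x-E_y\}$ from (\ref{povm}), and use Lemma 1(a) and the test operator $\mathrm{diag}(\frac12,2,1)$. This gives
\[
F_2(\rho_T^x,\rho_T^y)\le2-P+\Tr E_y\rho_T^x+\Tr E_x\rho_T^y,
\]
which also holds for $x=y$ by (\ref{povm}). Thus $\Gamma_T\le2-P+2/m\le2-P/2$.

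Fix $k$. Put $\rho_x=\rho_k^x$, $\rho_x'=O_x\rho_xO_x$, $\kappa_x=C_\alpha(\rho_x)=C_\alpha(\rho_x')$ and $\bar\kappa=\E_x\kappa_x$. By Lemma 1(a) and symmetry,
\begin{equation}\label{drop0}
\Gamma_k-\Gamma_{k+1}\le\E_x\E_y\big[F_2(\rho_x,\rho_y)-F_2(\rho_x,\rho_y')\big]+\E_x\E_y\big[F_2(\rho_x',\rho_y)-F_2(\rho_x',\rho_y')\big].
\end{equation}
Fix $x$ and $\rho\in\{\rho_x,\rho_x'\}$. Lemma 1(c), with $\sigma=\rho_y'$ and $O=O_y$, bounds the corresponding bracket by $\Tr Z_y\rho$, where
\[
\|Z_y\sqrt\rho\|_2^2\lesssim\min\{1,\kappa_x+\kappa_y\}.
\]
For $\kappa_x+\kappa_y\le1$ this estimate uses Lemma 2(a) and (\ref{compare}), and otherwise it uses $\|Z_y\|\le2$. Lemma 2(b) now gives, for every $K\ge0$,
\begin{equation}\label{drop}
\Gamma_k-\Gamma_{k+1}\lesssim\frac1{\sqrt{Mg(K)}}\;\E_x\,\Psi(\kappa_x)\Big[\sqrt{\min\{1,\kappa_x+\bar\kappa\}}+\sqrt{K/M}\Big].
\end{equation}

If $C\le1$, take $K=CM$. For $\kappa_x\le1$ the quantity under $\E_x$ is $\lesssim\kappa_x+\bar\kappa+C$, and for $\kappa_x>1$ it is at most $2\kappa_x$. Summing over $k$ gives $P/2\lesssim TC/\sqrt{Mg(CM)}$.

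If $C\ge1$, take $K=M$. We have $\Psi(s)\le(1+s)^{\alpha/2}$, and the right side is concave. Jensen's inequality gives $P/2\lesssim TC^{\alpha/2}/\sqrt{Mg(M)}$. In addition, $|\Tr Z_y\rho|\le2|\Tr\rho Z_y\Pi_y|\le4\sqrt{\Tr\Pi_y\rho}$. So (\ref{drop0}) is at most $8/\sqrt m$, which gives the usual bound $T\gtrsim\sqrt M$.

\medskip
\emph{Upper bound, step 1: dilution.} For an integer $\ell\ge1$,
\begin{equation}\label{dilute}
Q_\alpha(C/\ell,P)\le\ell\,Q_\alpha(C,P).
\end{equation}
To see this, choose one of $\ell$ consecutive time windows uniformly at random and record the choice. Run the given algorithm in that window, and hold only classical data at other times. Then (\ref{flag}) applies. By (\ref{dilute}), it suffices to meet a budget $\lesssim C$. Also, the case $C<1/M$ follows from the case $C=1/M$. Assume from now on that $C\ge1/M$, and put
\[
b=\min\{C,1\},\quad B=\max\{C,1\}^\alpha,\quad K=\lceil bM/2\rceil,\quad
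n_*=\Big\lceil2\sqrt{K\max\{1,g(K)/B\}}\Big\rceil .
\]

\emph{Step 2: a noisy test.} Let $R$ be a set of $K$ items, let $\mu=|R\cap S|$, and let $I_R$ project onto the span of $R$ and $|\idle\rangle$. For an integer $n\ge n_*$ define
\[
w=K\sin^2\frac\pi{4n}\le\frac14,\qquad|\phi\rangle=\sqrt{1-w}\,|\idle\rangle+\sqrt{w/K}\sum_{i\in R}|i\rangle .
\]
For $0\le\nu\le\frac14$, the test with parameters $(n,\nu)$ prepares
\[
\rho=(1-\nu)|\phi\rangle\langle\phi|+\beta I_R,\qquad\beta=\frac\nu{K+1},
\]
and keeps no record of the noise. It applies the amplitude amplification step \cite{BHMT} $(2|\phi\rangle\langle\phi|-I)O_S$ a total of $n$ times. It then measures $\{|\phi\rangle\langle\phi|,I-|\phi\rangle\langle\phi|\}$, and it \emph{passes} on the second outcome.

The term $\beta I_R$ does not evolve. If $\mu=0$, the whole state is stationary, and the test passes with probability at most $\nu$. If $\mu=1$, the vector $|\phi\rangle$ is rotated through $\pi/2$, and the test passes with probability at least $1-\nu$. The rotated vector has weight $\cos^2\frac\pi{4n}\ge\frac12$ on the target.

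We need two bounds on the coherence during the test. For any $\mu$, the pure component stays in the span of the marked and unmarked parts of $|\phi\rangle$. Its weight on $R\setminus S$ is therefore at most $w\le B/g(K)$, and the remaining weight lies on $\mu+1$ basis vectors. For $\alpha>1$ this component has $(\alpha-1)C_\alpha\le\mu+1+(wK^{\alpha-1})^{1/\alpha}$. For $\alpha=1$ it has $C_1\le\ln2+\ln(\mu+1)+w\ln K$. For $\alpha<1$ the measure is bounded. By convexity, every state in the test satisfies
\begin{equation}\label{crude}
C_\alpha\lesssim\mu+\max\{C,1\}.
\end{equation}
If $\mu=0$ and $\nu>0$, compare $\rho$ with $\delta=(1-\nu)|\idle\rangle\langle\idle|+\beta I_R$ on their common support. Both have eigenvalues $\lambda=1-\nu+\beta$ and $\beta$, with $2\le\lambda/\beta\le(K+1)/\nu$. By (\ref{compare}) and (\ref{NS}),
\begin{equation}\label{fine}
\alpha C_\alpha(\rho)\le D_\alpha(\rho\|\delta)=w\big[\beta f(\lambda/\beta)+\lambda f(\beta/\lambda)\big]\lesssim w\,g\Big(\frac{K+1}\nu\Big)\lesssim\frac{w\,g(K)}\nu .
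\end{equation}

\emph{Step 3: one round.} Let $J\ge0$ be the least integer with $4^{-J}\le b$. Choose $R$ uniformly at random and record it. For $j=0,\dots,J$, stage $j$ is the test with
\[
n_j=2^{J-j}n_*,\qquad\nu_j=2^{-j-2}\ \ (j<J),\qquad\nu_J=0.
\]
A stage is run only if all earlier stages have passed. Otherwise its queries are spent in $|\idle\rangle$. If stage $J$ passes, measure in the reference basis, and check an outcome $i\in R$ by one query on $(|\idle\rangle+|i\rangle)/\sqrt2$. All outcomes are recorded. A round has a fixed length of at most $2^{J+1}n_*\lesssim n_*/\sqrt b$ queries.

We have $\E\mu=K/M\asymp b$, and
\[
\Pr[\mu=1]\ge\E\mu-\E\mu(\mu-1)\ge\frac KM\Big(1-\frac{K-1}M\Big)\ge\frac b4 .
\]
If $\mu=1$, all stages pass with probability at least $1-\sum_j\nu_j\ge\frac12$. So a round yields a checked target with probability at least $b/16$, and $\lceil16b^{-1}\ln\frac1{1-P}\rceil$ independent rounds suffice. The total number of queries is $\lesssim n_*b^{-3/2}$, which has the order stated in (\ref{main}).

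\emph{Step 4: the budget.} Fix a query, and average over the classical record using (\ref{flag}). If $C\ge1$, then (\ref{crude}) gives coherence $\lesssim C$.

Let $C<1$. By (\ref{crude}), the records with $\mu\ge1$ contribute $\lesssim\E\mu\lesssim C$. This covers the final check as well, since stage $J$ never passes when $\mu=0$. If $\mu=0$, stage $j$ is reached with probability at most $\prod_{i<j}\nu_i\le2^{-j^2/2}$, and its coherence is $\lesssim8^jC$. For $j<J$ this follows from (\ref{fine}), because $w\,g(K)\le4^{j-J}\le4^jC$. For $j=J$ it follows from (\ref{crude}), because $4^JC\ge1$. Since $8^j2^{-j^2/2}$ is bounded, these records also contribute $\lesssim C$. $\Box$

\head{Remark 4.1} By Theorem 1, search with $O(\sqrt M)$ queries is possible if and only if the budget is $\Omega(1)$ for $\alpha<1$, $\Omega(\ln M)$ for $\alpha=1$, and $\Omega(M^{1-1/\alpha})$ for $\alpha>1$. In each case this is a constant fraction of the maximal coherence in dimension $\lfloor M\rfloor$.

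\head{Remark 4.2} Call $\max_S\sum_{k<T}C_\alpha(\rho_k^S)$ the \emph{total coherence} of an algorithm. The time-averaged lower bound gives $TC\gtrsim\sqrt M$ in both cases of (\ref{main}), and the budget $C=1/M$ attains this order. Hence the least total coherence is $\asymp\sqrt M$ for every $\alpha\in(0,2]$. For comparison, the total coherence of GSA with $t=1$ has order $\sqrt N\ln N$ for $\alpha=1$ and $N^{3/2-1/\alpha}$ for $\alpha>1$, by (\ref{old}).

\head{Remark 4.3} The unrecorded noise cannot be dispensed with in general. Let $\alpha=2$, and let $\rho$ be pure, with diagonal entries $p_j$ of which $p_{j_0}$ is the largest. Since $\sqrt{p(1-p)}$ is subadditive, the operators $Z_y$ in the proof satisfy
\[
\sum_y|\Tr Z_y\rho|\le4\sum_j\sqrt{p_j(1-p_j)}\le8\sum_{j\ne j_0}\sqrt{p_j}\le28\sum_j(\sqrt{p_j}-p_j)=28\,C_2(\rho).
\]
By (\ref{flag}), this extends to states that are pure given a classical record. By (\ref{drop0}), an algorithm using only such states has total coherence $\gtrsim M$. Noise thus gives a quadratic saving.

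\head{Example 1} For $\alpha=2$ and $t=1$ there are four regimes:
\begin{center}
\begin{tabular}{c|cccc}
budget & $C\le1/N$ & $1/N\le C\le1$ & $1\le C\le\sqrt N$ & $C\ge\sqrt N$\\ \hline
order of $Q_2$\rule{0pt}{2.8ex} & $\sqrt N/C$ & $N/\sqrt C$ & $N/C$ & $\sqrt N$
\end{tabular}
\end{center}
For $\alpha=\frac12$, which corresponds to the skew information of coherence, the order is $\sqrt N/C$ for all $C\le1$.

\section{Exact trade-off and complementarity for the relative entropy of coherence}

In this section $\alpha=1$ and $M\to\infty$, while $t$ may vary arbitrarily with $M$. The normalized coherence of an algorithm at step $k$ is
\[
c_k=\max_SC_1(\rho_k^S)/\ln M .
\]
Put $h_c(u)=4\sqrt{u\min\{c,1-u\}}$. For $c\in(0,1]$ define
\begin{equation}\label{tau}
\tau(c,P)=\int_0^P\frac{du}{h_c(u)}=
\begin{cases}
\frac12\sqrt{P/c},&c+P\le1,\\[1mm]
\frac12\Big[\sqrt{\frac{1-c}c}+\arcsin\sqrt P-\arcsin\sqrt{1-c}\Big],&c+P\ge1.
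\end{cases}
\end{equation}
We first prove a speed limit for search.

\head{Lemma 3} There are numbers $\eta_M>0$, depending only on $M$ and tending to $0$, with the following property for large $M$. For every $T$-query algorithm with success probability at least $P$, there are $u_0,\dots,u_T\in[0,1]$ with
\begin{equation}\label{speed}
u_0=0,\qquad u_T\ge P-\eta_M,\qquad u_{k+1}-u_k\le\frac{h_{c_k}(u_k)+\eta_M}{\sqrt M}.
\end{equation}

\pf Let $\gamma=\ln M$, with $2\le\gamma\le m$. All $o(1)$ terms in this proof depend only on $M$.

\emph{Step 1: the progress measure.} For states $\rho_1,\dots,\rho_m$ define
\begin{align}
G&=\min\big\{\E_x\Tr W_x^{-1}\rho_x:\ W_x\in\mathcal H_\gamma,\ \E_xW_x\le I\big\}\label{primal}\\
&=\max_{\omega\ge0}\big[\E_xF_\gamma(\omega,\rho_x)-\Tr\,\omega\big].\label{dual}
\end{align}
This is a truncated form of the decoupling accuracy of \cite{KRS}. The equality is Lagrange duality: the problem is convex, and $W_x=\gamma^{-1}I$ satisfies the last constraint strictly.

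Taking $W_x=I$ shows that $0\le G\le1$. If all $\rho_x$ coincide, taking $\omega=\rho_x$ shows that $G=1$. By (\ref{dual}) and Lemma 1(a), a channel cannot decrease $G$. Put $u=1-G$, and let $u_k$ be its value for the states $\rho_k^x$. Then $u_0=0$.

Let $E_x\ge0$ with $\sum_xE_x\le I$. The operators $W_x=[I+(\gamma-1)E_x]/(1+\gamma/m)$ are feasible in (\ref{primal}), and $W_x^{-1}\le(1+\gamma/m)[I-(1-1/\gamma)E_x]$. It follows that
\begin{equation}\label{guess}
\E_x\Tr E_x\rho_x\le u+1/\gamma+\gamma/m=u+o(1).
\end{equation}
With (\ref{povm}), this gives $u_T\ge P-o(1)$.

\emph{Step 2: the optimal $\omega$.} Fix $k$, and let $\rho_x=\rho_k^x$ and $\bar\rho=\E_x\rho_x$. Let $(W_x)$ and $\omega$ be optimal in (\ref{primal}) and (\ref{dual}). Then $W_x$ attains $F_\gamma(\omega,\rho_x)$, and $\bar W=\E_xW_x$ satisfies $\bar W\omega=\omega$ by complementary slackness. By Lemma 1(b), $W_x\omega W_x\le\rho_x+X_x$ with $X_x\ge0$ and $\Tr X_x\le\gamma^{-2}\Tr\,\omega$. Hence
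\[
\Tr\,\omega=\E_x\Tr\,W_x^{-1}(W_x\omega W_x)\le G+\gamma^{-1}\Tr\,\omega,
\]
so $\Tr\,\omega\le2$. Using also $\E_x(W_x-\bar W)\omega(W_x-\bar W)\ge0$, we obtain
\begin{equation}\label{dom}
\Tr\,\omega\le1-u_k+o(1),\qquad\omega=\bar W\omega\bar W\le\bar\rho+\bar X,
\end{equation}
where $\bar X=\E_xX_x$ has trace $o(1)$.

\emph{Step 3: one query.} Let $H_x$ attain $F_\gamma(\omega,O_x\rho_xO_x)$. Use the same $\omega$ in (\ref{dual}) after the query, and apply Lemma 1(c):
\begin{equation}\label{one}
u_{k+1}-u_k\le\E_x\Tr(O_xH_xO_x-H_x)\omega\le4\,\E_x|\Tr\,\omega H_x\Pi_x|+8\gamma/m .
\end{equation}
Suppose that $\omega\le A:=K\delta+\Delta$, where $K\ge0$, $\delta$ is a diagonal state and $\Delta\ge0$. With the inverse taken on the support, $V_1=\sqrt{K\delta}\,A^{-1}\sqrt\omega$ and $V_2=\sqrt\Delta\,A^{-1}\sqrt\omega$ are contractions, and $\sqrt\omega=\sqrt{K\delta}\,V_1+\sqrt\Delta\,V_2$. Substitute this for the last factor in $\Tr\sqrt\omega H_x\Pi_x\sqrt\omega$. Since $\Pi_x$ commutes with $\delta$,
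\[
|\Tr\,\omega H_x\Pi_x|\le\gamma\sqrt{K\,\Tr\Pi_x\delta}\;\|\Pi_xV_1\sqrt\omega\|_2+\sqrt{\Tr\Pi_xH_x\omega H_x}\,\sqrt{\Tr\Pi_x\Delta}.
\]
By Lemma 1(b), and by (\ref{guess}) with $E_x=\Pi_x$,
\[
\E_x\Tr\Pi_xH_x\omega H_x\le\E_x\Tr\Pi_x\rho_x+2\gamma^{-2}\le u_k+o(1).
\]
The Cauchy--Schwarz inequality in $x$ now turns (\ref{one}) into
\begin{equation}\label{two}
u_{k+1}-u_k\le4\sqrt{\frac{(u_k+o(1))\Tr\Delta}m}+\frac{4\gamma(\sqrt{2K}+2)}m .
\end{equation}

\emph{Step 4: two choices of $\Delta$.} Let $\delta$ be the diagonal part of $\bar\rho$, and let $K=M/(\ln M)^4$. The last term in (\ref{two}) is then $o(M^{-1/2})$. The first choice is $\Delta=\omega$, for which $\Tr\Delta\le1-u_k+o(1)$.

If $c_k\le1$, we also use $\Delta=(\bar\rho-K\delta)_++\bar X$, which is admissible by (\ref{dom}). Let $Y$ project onto the support of $(\bar\rho-K\delta)_+$, so that $\Tr Y\delta\le1/K$. Convexity of $C_1$ and monotonicity of the relative entropy under the measurement $\{Y,I-Y\}$ give
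\[
c_k\ln M\ge C_1(\bar\rho)=D_1(\bar\rho\|\delta)\ge(\Tr Y\bar\rho)\ln K-\ln2 .
\]
Thus $\Tr\Delta\le\Tr Y\bar\rho+o(1)\le c_k+o(1)$. The better of the two choices gives (\ref{speed}). $\Box$

\head{Theorem 2} For fixed $c\in(0,1]$ and $P\in(0,1)$,
\begin{equation}\label{exact}
\lim_{M\to\infty}\frac{Q_1(c\ln M,P)}{\sqrt M}=\tau(c,P).
\end{equation}

\pf \emph{Lower bound.} Put $\eta=\eta_M+7M^{-1/4}$ and $\Phi_c(u)=\int_0^udv/(h_c(v)+\eta)$. As $M\to\infty$, $\Phi_c(u)\to\tau(c,u)$ uniformly on $[0,1]$. For large $M$, each increase in (\ref{speed}) is at most $3/\sqrt M$. Also $|h_c(u)-h_c(v)|\le4\sqrt{|u-v|}$. Hence $h_c(v)+\eta\ge h_c(u_k)+\eta_M$ whenever $u_k\le v\le u_{k+1}$, and so
\begin{equation}\label{Phi}
\Phi_c(u_{k+1})-\Phi_c(u_k)\le\frac{\xi_k}{\sqrt M},\qquad\xi_k=\frac{h_{c_k}(u_k)+\eta_M}{h_c(u_k)+\eta_M}.
\end{equation}
This is trivially true if $u_{k+1}<u_k$. The budget gives $c_k\le c$, so $\xi_k\le1$. Summing over $k$ yields $T/\sqrt M\ge\Phi_c(u_T)\ge\tau(c,P)-o(1)$.

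\emph{Upper bound.} The algorithm parks amplitude on $|\idle\rangle$ and releases it into the search gradually. Fix $\varepsilon\in(0,c)$ and $P'\in(P,1)$. Choose and record a uniformly random set $R$ of $K=\min\{N,\lceil M\ln M\rceil\}$ items. The number $\mu=|R\cap S|$ has mean $K/M$ and variance at most $K/M$, and it is deterministic if $K=N$. By Chebyshev's inequality, $\mu=(1+o(1))K/M$ with probability $1-o(1)$. Call such a set $R$ good.

For a good $R$, let $|\chi_1\rangle$ and $|\chi_0\rangle$ be the uniform superpositions over $R\cap S$ and $R\setminus S$, and let $\sin^2\theta=\mu/K$. Then $\theta=(1+o(1))\theta_0$ with $\theta_0=M^{-1/2}$. Put
\[
|s\rangle=\cos\theta|\chi_0\rangle+\sin\theta|\chi_1\rangle,\qquad|s'\rangle=-\sin\theta|\chi_0\rangle+\cos\theta|\chi_1\rangle .
\]
The vector $|s\rangle$ is the uniform superposition over $R$, so it does not depend on $S$. The operator $U=(2|s\rangle\langle s|+2|\idle\rangle\langle\idle|-I)O_S$ fixes $|\idle\rangle$ and rotates the plane of $|s\rangle,|s'\rangle$ through $2\theta$. Define $z_0=0$ and
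\[
v_k=\sqrt{\min\{\varepsilon,1-z_k^2\}},\qquad r_k=\sqrt{1-v_k^2-z_k^2},\qquad z_{k+1}=z_k\cos2\theta_0+v_k\sin2\theta_0 .
\]
Start from $r_0|\idle\rangle+v_0|s\rangle$. At step $k$, apply $U$ and then the rotation of the plane of $|\idle\rangle,|s\rangle$ that sends $(r_k,\ v_k\cos2\theta_0-z_k\sin2\theta_0)$ to $(r_{k+1},v_{k+1})$. It exists because both vectors have squared length $1-z_{k+1}^2$. Stop at the first $T$ with $z_T^2\ge P'$, and measure in the reference basis.

Before this time $v_k$ is bounded away from zero, so $z_{k+1}-z_k=(2+o(1))\theta_0v_k$. Therefore
\[
\frac T{\sqrt M}\longrightarrow\int_0^{\sqrt{P'}}\frac{dz}{2\sqrt{\min\{\varepsilon,1-z^2\}}}=\tau(\varepsilon,P').
\]
The state at step $k$ is within $2T|\theta-\theta_0|=o(1)$ of $r_k|\idle\rangle+v_k|s\rangle+z_k|s'\rangle$. So the success probability is at least $P'-o(1)$, and the weight on $|\chi_0\rangle$ never exceeds $\varepsilon+o(1)$. For a good $R$ the coherence is thus at most
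\[
\ln3+\ln\mu+(\varepsilon+o(1))\ln K=(\varepsilon+o(1))\ln M .
\]
For any other $R$ it is at most $\ln(K+1)$. By (\ref{flag}), the budget $c\ln M$ is met for large $M$. Letting $\varepsilon\uparrow c$ and $P'\downarrow P$ completes the proof. $\Box$

\head{Remark 5.1} The optimal algorithm holds its normalized coherence at the budget $c$ until its success probability reaches $1-c$. After that it follows GSA. The complementarity relation $\mathcal N(C_1)+P_k\simeq1$ is therefore the line on which the optimal strategy switches. Theorem 2 also holds for the bit-flip oracle. That oracle is diagonal when its answer qubit is written in the basis $|\pm\rangle$, and changing the basis of one qubit changes $C_1$ by at most $\ln2$.

\medskip
GSA has $P_k=\sin^2(2k/\sqrt M)+o(1)$, and it reaches success probability $P$ after $(\tau(1,P)+o(1))\sqrt M$ queries. When $\ln t=o(\ln N)$, it satisfies $c_k=1-P_k+o(1)$, which is (\ref{old}) for $\alpha=1$. We now show that no equally fast algorithm has less coherence on a positive fraction of its steps.

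\head{Theorem 3} Fix $P\in(0,1)$. Consider any algorithms with success probability at least $P$ that use $T=(\tau(1,P)+o(1))\sqrt M$ queries. For every $\varepsilon\in(0,1)$,
\begin{equation}\label{converse}
c_k+P_k\ge1-\varepsilon
\end{equation}
for all but $o(T)$ of the steps $k<T$, where $P_k$ is the success probability of GSA after $k$ iterations.

\pf Use (\ref{Phi}) with $c=1$. Then $\xi_k\le1$ for every value of $c_k$. Since $\Phi_1(u_T)\ge T/\sqrt M-o(1)$, we have $\sum_k(1-\xi_k)=o(T)$. Summing (\ref{Phi}) from $0$ to $k$, and from $k$ to $T$, also gives $\Phi_1(u_k)=k/\sqrt M+o(1)$. As $\tau(1,u)=\frac12\arcsin\sqrt u$, it follows that $u_k=P_k+o(1)$ uniformly in $k$.

Fix $\zeta>0$. For $\zeta T\le k<T$, the number $u_k$ is bounded away from $0$ and $1$. If (\ref{converse}) fails at such a step, then $\xi_k\le\sqrt{1-\varepsilon}+o(1)$. Hence it fails at no more than $\zeta T+o(T)$ steps in all. Since $\zeta$ is arbitrary, the claim follows. $\Box$

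\head{Example 2} As $P\to1$, the constant in Theorem 2 tends to
\[
\tau(c,1)=\frac12\Big[\sqrt{\frac{1-c}c}+\arcsin\sqrt c\Big].
\]
It equals $\pi/4\approx0.785$ at $c=1$, $\frac12+\frac\pi8\approx0.893$ at $c=\frac12$, and $\frac{\sqrt3}2+\frac\pi{12}\approx1.128$ at $c=\frac14$. Halving the budget from $\ln M$ thus costs about $14\%$ more queries.

\section{Comparison with previous works}

Ye, Wu and Fei \cite{YWF}, following Shi et al.\ \cite{Shi} and Pan, Situ and Zheng \cite{PSZ}, evaluate coherence along the trajectory of GSA. Theorem 1 uses the same measures but applies to every algorithm, and it gives the query cost of every budget. Theorem 3 shows that for $\alpha=1$ their relation is a lower bound on the coherence of all asymptotically optimal algorithms.

Rastegin \cite{R18} proved two-sided bounds relating the coherence of an arbitrary state to its weight on the targets, and showed that GSA saturates the upper bound for the relative entropy of coherence. Those bounds concern a single state and do not involve the number of queries. Zhou et al.\ \cite{Zhou} express the success probability through the coherence fraction of the initial state, and Gebhart, Pezz\`e and Smerzi \cite{GPS} relate the cost of GSA to the trace speed. Both analyze the Grover iteration, whereas here the optimization is over all channels.

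The lower bounds of \cite{BBBV,Zalka} cover all algorithms but do not depend on coherence. Their asymptotic forms are recovered from Theorem 1 with a large budget and from Theorem 2 with $c=1$. Search has also been studied under other restrictions, including faulty or noisy oracles \cite{RS,Ros} and a bound on the mean boson number \cite{Wang}. Belovs and Yolcu \cite{BY} charge a query by the weight of the state that it acts on. A coherence budget differs from these restrictions in being nonlinear in the state, which is why noise can help. Weak repeated probing, as used in our test, goes back to interaction-free measurement \cite{Kwiat}. To our knowledge, no matching upper and lower query bounds under a coherence budget were previously known.

\section{Conclusions and discussions}

We have determined, up to constant factors, the query complexity of search under any budget on the Tsallis relative $\alpha$ entropy of coherence, for all $\alpha\in(0,2]$. The full quadratic speedup requires a constant fraction of the maximal coherence in dimension $\lfloor N/t\rfloor$. A slow search needs only total coherence of order $\sqrt{N/t}$. For the relative entropy of coherence we have found the exact asymptotic trade-off, and shown that the complementarity relation of GSA is extremal.

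Two questions remain open. The leading constants for $\alpha\ne1$ are not determined here. Also, our model charges coherence only at the oracle calls. The lower bounds persist if it is charged after every elementary gate, but we have not shown that the algorithms can be compiled within the same budget. The results of \cite{YWF} on the Hadamard layers of GSA show that the choice of gates matters for this question.

\end{document}
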